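\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sW}{\mathsf W}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
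\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\step}[1]{\smallbreak\noindent\emph{Step #1.}}

\title[Submodular MFGs without uniqueness of best replies]{Strong solutions to submodular mean field games with common noise, without uniqueness of best replies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dianetti constructed strong solutions to multidimensional submodular mean field games with common noise, assuming strong uniqueness for the Pontryagin system of the representative player. We remove this assumption. Under a single order condition on the Hamiltonian, minimal and maximal strong equilibria exist even if the noise is degenerate and the costs are nonsmooth, nonconvex in the state and discontinuous in the measure. Every weak equilibrium lies pathwise between them. For smooth or separable data the equilibrium trajectories form a complete lattice. For smooth data and bounded controls, so do the solutions of the related McKean-Vlasov forward-backward system; without bounded controls this can fail. For data continuous in the measure, best reply iteration and fictitious play approximate the extremal equilibria.
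\end{abstract}

\maketitle

\section{Introduction}

An equilibrium of a mean field game (MFG, in short) with common noise is \emph{strong} if the distribution of the players is adapted to that noise. Compactness arguments produce only weak equilibria, and the usual way to make them strong is to prove that they are unique \cite{CDL,CD}. For submodular games, Dianetti \cite{D} avoided uniqueness of the equilibrium by applying Tarski's theorem on a lattice of state processes.

One uniqueness hypothesis remains in \cite{D}. For every flow of measures, the forward-backward stochastic differential equation (FBSDE, in short) of the representative player must have the strong uniqueness property. This is verified there for linear-convex models and for nondegenerate noise, and it fails already for a deterministic player with a double-well cost. It provides both the existence of an optimal control adapted to the noises and a single-valued best reply. The purpose of this paper is to determine what remains true without it.

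\subsection*{The results}
Let $\sW=(W,B)$ collect the idiosyncratic and the common Brownian motion. Given a random flow of measures $\mu$, the player minimizes
\begin{equation}\label{eq:problem}
\begin{aligned}
&J(\alpha,\mu)=\E\Big[\int_0^T h(t,X_t,\mu_t,\alpha_t)dt+g(X_T,\mu_T)\Big],\\
&\text{where}\quad dX_t=b(t,X_t,\mu_t,\alpha_t)dt+\Sigma(t,X_t)d\sW_t,\quad X_0=\xi .
\end{aligned}
\end{equation}
We replace the separable and the nonseparable hypotheses of \cite{D} by one condition on the Hamiltonian, which also allows the two structures to be mixed. Our main results are the following.
\begin{enumerate}
\item Minimal and maximal strong equilibria exist, with no uniqueness, differentiability or nondegeneracy assumption. All weak equilibria lie between them. Hence, if the strong equilibrium is unique, there is no other weak equilibrium.
\item For smooth or separable data, the equilibrium trajectories form a complete lattice. Their conditional laws need not form a lattice.
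\item For smooth data, the McKean-Vlasov (MKV, in short) FBSDE has strong solutions. For bounded controls, all its solutions, optimal or not, form a complete lattice. For unbounded controls a maximal solution may not exist.
\item For data continuous in the measure, best reply iteration and fictitious play are asymptotically confined between the extremal equilibria, whatever their initialization. They converge to an extremal equilibrium when suitably initialized.
\end{enumerate}
The key point is that submodularity can replace compactness. Two trajectories can be uncrossed into a lower and an upper one at almost no extra cost. This forces certain minimizing sequences to converge in norm on the original probability space.

\subsection*{Related literature}
\subsubsection*{Submodular games and MFGs}
The lattice approach to games goes back to Topkis \cite{To}. In \cite{DFFN1} it is applied to one-dimensional diffusions. The abstract theory of \cite{DFFN2} allows several best replies. However, it assumes their existence and a compactness property, and it gives a lattice of equilibria only for single-valued replies. Its applications with common noise concern singular control and stopping; see also \cite{CDLt}.

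The closest work to ours is \cite{D}. We take from it the fixed point formulation on processes and, as in \cite{DFFN1}, the use of Tanaka's formula. Mou and Zhang \cite{MZ} construct extremal equilibria, also with common noise, for $C^2$ data and nondegenerate additive idiosyncratic noise. The purely nonseparable case of our Assumption \ref{a:sub} is a derivative-free form of their monotonicity condition. They also treat extended games and the master equation, which we do not. Selection by $N$-player limits in submodular potential games is studied in \cite{DJS}.

\subsubsection*{Borrowed techniques}
Conditionally independent copies are the device of Yamada and Watanabe, used for MFGs in \cite{CDL}. That a compatible enlargement of the filtration does not change the value of a control problem is classical (see \cite{BL}). Our lattice argument adapts Zhou's \cite{Zh}, and Lemma \ref{l:intPhi} adapts the variational method of sub- and supersolutions \cite[Section I.2]{St}. Confinement of learning between extremal equilibria is an idea of Milgrom and Roberts \cite{MR}.

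\subsection*{Outline of the paper}
Section \ref{s:main} states the assumptions and the results. Best replies are constructed in Section \ref{s:br}, and the theorems are proved in Section \ref{s:proofs}. Section \ref{s:ex} contains examples and counterexamples, and Appendix \ref{app} an auxiliary lemma.

\subsection*{General notation}
Vectors are ordered componentwise, and $x_+:=x\vee0$. For $C\subset\{1,\dots,d\}$, $x^C\in\R^C$ is the corresponding block of $x\in\R^d$, and $\R^C$ is viewed as a subspace of $\R^d$. On $\mathcal P_2(\R^d)$, $\mathcal W_2$ is the Wasserstein distance and $|\nu|_2:=\mathcal W_2(\nu,\delta_0)$. We write $\nu\le\nu'$ if $\int\varphi\,d\nu\le\int\varphi\,d\nu'$ for all bounded nondecreasing Borel $\varphi$. Filtrations are augmented and right-continuous. The constant $c>0$ may change from line to line, and the argument $t$ is often omitted. Numbered references to \cite{D} are to its arXiv version.

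\section{Problem formulation and main results}\label{s:main}

\subsection{The MFG problem}
Fix $T>0$, an initial law in $\mathcal P_2(\R^d)$, a nonempty closed set $A\subset\R^k$, and Borel functions $b,\Sigma,h,g$ as in \eqref{eq:problem}. A \emph{set-up} consists of a filtered probability space $(\Omega,\mathcal F,\F,\P)$, an $\F$-Brownian motion $\sW=(W,B)$, an $\mathcal F_0$-measurable $\xi$ with the given law, and a subfiltration $\G\subset\F$. In the \emph{strong set-up}, $\F$ is generated by $(\xi,W,B)$ and $\G$ by $B$.

Let $\pi:=dt+\delta_T$. Let $\HH$ be the space of $\R^d$-valued progressive processes with $\|M\|^2:=\E\int|M_t|^2d\pi<\infty$. A \emph{flow} is a progressive $\mathcal P_2(\R^d)$-valued process with $\|\mu\|^2:=\E\int|\mu_t|_2^2d\pi<\infty$. Processes and flows are ordered $\P\otimes\pi$-a.e., and $\mathbf d(\mu,\mu')^2:=\E\int\mathcal W_2^2(\mu_t,\mu'_t)d\pi$.

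For $M\in\HH$, let $\cL(M)$ be the regular conditional law of $M$ under $\P\otimes\pi$, given the $\G$-progressive $\sigma$-algebra. In the strong set-up, $\cL(M)_t=\P[M_t\in\cdot\,|B]$. The map $\cL$ is increasing, $\|\cL(M)\|=\|M\|$, and $\mathbf d(\cL(M),\cL(M'))\le\|M-M'\|$.

Controls are $A$-valued progressive processes with $\|\alpha\|^2:=\E\int_0^T|\alpha_t|^2dt<\infty$. Let $O(\mu)\subset\HH$ be the set of state processes of the controls minimizing $J(\cdot,\mu)$.

\begin{definition}
An \emph{equilibrium} of a set-up is a process $X\in O(\cL(X))$. The equilibria of the strong set-up are called \emph{strong}, and their set is denoted by $\mathcal E$. A \emph{weak equilibrium} consists of a set-up, a continuous flow $\mu$ and $X\in O(\mu)$, such that $(B,\mu)$ is independent of $(\xi,W)$ and $\mu_t=\P[X_t\in\cdot\,|B,\mu]$ for all $t$.
\end{definition}

The flows $\cL(X)$, $X\in\mathcal E$, are the MFG equilibria in the terminology of \cite{D}.

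\begin{assumption}\label{a:reg}
There are $K,\kappa>0$ such that:
\begin{enumerate}
\item $b,h,g$ are continuous in $(x,a)$, $b$ and $\Sigma$ are $K$-Lipschitz in $x$, and $|\Sigma(t,0)|\le K$, $|b(t,0,\nu,a)|\le K(1+|\nu|_2+|a|)$;
\item with $m:=1+|x|^2+|\nu|_2^2$, one has $|g|\le Km$ and $\kappa|a|^2-Km\le h\le K(m+|a|^2)$;
\item the sets $\{(b(t,x,\nu,a),z):a\in A,\ z\ge h(t,x,\nu,a)\}$ are convex.
\end{enumerate}
\end{assumption}

The Hamiltonian
\[
\cH(t,x,\nu,p):=\max_{a\in A}\{p\cdot b(t,x,\nu,a)-h(t,x,\nu,a)\}
\]
is then Borel, continuous in $(x,p)$, convex in $p$, and of at most quadratic growth.

\subsection{Submodularity and monotonicity of the best reply maps}
Fix a partition $\{1,\dots,d\}=S\cup C$ into separable and coupled coordinates. Either set may be empty. Let $z$ stand for $x\in\R^d$ or for $(x,p)\in\R^d\times\R^C$. A quadruple $(z^-,z,z',z^+)$ is a \emph{cell} if
\[
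z^-\le z\wedge z',\qquad z^-+z^+=z+z',\qquad (x^-)^S=(x\wedge x')^S .
\]
A function $\phi$ is \emph{$S$-supermodular} if, for all cells and all $\nu\le\nu'$,
\begin{equation}\label{eq:cell}
\phi(z^-,\nu)+\phi(z^+,\nu')\ge\phi(z,\nu)+\phi(z',\nu').
\end{equation}
If $\phi$ is $C^1$ in $z$, this means that every partial derivative $\partial_{z^j}\phi$ is nondecreasing in $(z,\nu)$, except that $\partial_{x^i}\phi$ need not be monotone in $x^i$ for $i\in S$.

\begin{assumption}\label{a:sub}\
\begin{enumerate}
\item The row $\Sigma^i$ depends only on $(t,x^i)$, and it is affine in $x^i$ if $i\in C$.
\item The Hamiltonian has the form
\[
\cH(t,x,\nu,p)=\sum_{i\in S}H^i(t,x^i,p^i)+H(t,x,\nu,p^C)-Kx^C\cdot p^C .
\]
\item The functions $-g$ and $H(t,\cdot)$, for a.e.\ $t$, are $S$-supermodular.
\end{enumerate}
\end{assumption}

We normalize $H^i(t,x^i,0)=0$, which does not affect \eqref{eq:cell}. Then $H^i$ and $H$ inherit the regularity, convexity and growth of $\cH$.

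\begin{assumption}\label{a:growth}
There is $\gamma\in[0,1)$ such that, in every set-up and for every flow $\mu$:
\begin{enumerate}
\item $J(\alpha,\mu)\ge\kappa\|\alpha\|^2-K(1+\|\mu\|^2)$ for all controls $\alpha$;
\item $\|X\|\le K+\gamma\|\mu\|$ for all $X\in O(\mu)$.
\end{enumerate}
\end{assumption}

This holds with $\gamma=0$ under the hypotheses of \cite{D}, and more generally for interactions of sublinear growth (Subsection \ref{ss:check}). \emph{Assumptions \ref{a:reg}, \ref{a:sub} and \ref{a:growth} are in force in all statements below.}

\begin{proposition}\label{p:br}
In every set-up, $O(\mu)$ is nonempty and closed, and it has a least element $\ul\Gamma(\mu)$ and a greatest element $\ol\Gamma(\mu)$. Both are increasing in $\mu$.
\end{proposition}

\subsection{The related FBSDEs}
To write the Pontryagin system we use the differentiability conditions of \cite{D}.

\begin{assumption}\label{a:smooth}
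The set $A$ is convex and $b=b_1(t,x,\nu)+b_2(t)a$, with $|b_2|\le K$. The functions $b_1,\Sigma,g$ are $C^1$ in $x$. The function $h$ is uniformly strongly convex in $a$ and has a gradient in $(x,a)$ which is $K$-Lipschitz in $(x,a)$. Moreover, $|D_{(x,a)}h|+|D_xg|\le K(1+|x|+|\nu|_2+|a|)$.
\end{assumption}

The maximizer in $\cH$ is then unique, Lipschitz in $(x,p)$ and of linear growth \cite[Vol.\ I, Lemma 3.3]{CD}. Hence $\cH$ is $C^1$ in $(x,p)$ with a gradient of linear growth, $D_p\cH$ is Lipschitz in $(x,p)$, and $D_x\cH$ is Lipschitz in $p$. In the strong set-up consider
\begin{equation}\label{eq:fbsde}
\begin{aligned}
dX_t&=D_p\cH(t,X_t,\mu_t,P_t)dt+\Sigma(t,X_t)d\sW_t, && X_0=\xi,\\
dP^i_t&=-\big[\partial_{x^i}\cH(t,X_t,\mu_t,P_t)+Z^i_t\cdot\partial_{x^i}\Sigma^i(t,X^i_t)\big]dt+Z^i_t\cdot d\sW_t, && P_T=-D_xg(X_T,\mu_T).
\end{aligned}
\end{equation}
Solutions are square integrable in the usual sense. The adjoint process of \cite{D} is $Y=-P$. The term containing $Z^i$ in the drift is not displayed there; the maximum principle requires it when $\Sigma$ depends on $x$.

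The pair $(P,Z)$ is determined by $(X,\mu)$, so we identify a solution with its forward component. Let $\Phi(\mu)$ be the set of solutions of \eqref{eq:fbsde}. The set of solutions of the MKV FBSDE is
\[
\mathcal S:=\{X\in\HH:X\in\Phi(\cL(X))\}.
\]

\subsection{Main results: Existence and approximation of solutions}

\subsubsection{MFG equilibria}
\begin{theorem}\label{t:mfg}\
\begin{enumerate}
\item The set $\mathcal E$ has a least element $\ul X$ and a greatest element $\ol X$.
\item Every weak equilibrium satisfies $\ul X\le X\le\ol X$, where $\ul X,\ol X$ are built from its own $(\xi,W,B)$. In particular, if the strong equilibrium is unique, every weak equilibrium coincides with it.
\item If $C=\emptyset$, or if Assumption \ref{a:smooth} holds, then $\mathcal E$ is a complete lattice.
\end{enumerate}
\end{theorem}

\subsubsection{Solutions to the MKV FBSDE}
The following two cases correspond to the alternatives in \cite[Assumption 2.14]{D}:
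\begin{itemize}
\item[(a)] $|b|\le K(1+|x|)$;
\item[(b)] $C=\emptyset$, $|b|\le K(1+|x|+|a|)$, $-K\le g\le K(1+|x|^2)$ and $\kappa|a|^2-K\le h\le K(1+|x|^2+|a|^2)$.
\end{itemize}

\begin{theorem}\label{t:fbsde}
Let Assumption \ref{a:smooth} hold.
\begin{enumerate}
\item One has $\emptyset\ne\mathcal E\subset\mathcal S$. Every nonempty subset of $\mathcal S$ with an upper (lower) bound in $\mathcal S$ has a least upper (greatest lower) bound in $\mathcal S$.
\item In case (a), $\mathcal S$ is a complete lattice. In case (b), $\mathcal S$ is a lattice, but it may have no least and no greatest element.
\end{enumerate}
\end{theorem}

\subsubsection{Convergence of the learning procedures}
In the strong set-up, take $M\in\HH$ and weights $\theta_n\in(0,1]$ with $\sum_n\theta_n=\infty$. Choose recursively
\begin{equation}\label{eq:learn}
\mu^0=\cL(M),\qquad X^{n+1}\in O(\mu^n),\qquad \mu^{n+1}=(1-\theta_n)\mu^n+\theta_n\cL(X^{n+1}).
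\end{equation}
Best reply iteration is the case $\theta_n=1$, and fictitious play is the case $\theta_n=1/(n+2)$.

\begin{theorem}\label{t:learn}
Suppose that $b,h,g$ are jointly continuous in $(x,\nu,a)$.
\begin{enumerate}
\item For every $M$ and every choice of replies, $\ul X\le\liminf_nX^n\le\limsup_nX^n\le\ol X$.
\item Suppose that $M\ge\ol X$ and $X^{n+1}=\ol\Gamma(\mu^n)$, or only that $\ul X=\ol X$. Then $\sup_t|X^n_t-\ol X_t|\to0$ a.s.\ and in $L^2$, and $\mathbf d(\mu^n,\cL(\ol X))\to0$. The symmetric statement holds for $\ul X$.
\item In the situation of Claim 2, let Assumption \ref{a:smooth} hold and let $D_x\cH$, $D_xg$ be continuous in $(x,\nu)$. Then the adjoint processes satisfy $\E[\sup_t|P^n_t-\ol P_t|^2+\int_0^T|Z^n_t-\ol Z_t|^2dt]\to0$.
\end{enumerate}
\end{theorem}

\subsubsection{Some remarks}
\begin{remark}[Comparison with \cite{D}]
The separable hypotheses \cite[Assumptions 2.2, 2.7 and 2.14]{D} imply Assumptions \ref{a:reg}--\ref{a:growth} and \ref{a:smooth}, with $C=\emptyset$, and one of (a), (b). The uniqueness hypothesis \cite[Assumption 2.4]{D} is never used here. When it holds, $\mathcal E=\mathcal S$, and $\cL$ is an order isomorphism from $\mathcal E$ onto the equilibrium flows. This gives back the conclusions of \cite{D}.

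In the nonseparable class \cite[Assumption 2.8]{D}, the costs are concave in each $x^i$. The constant lower bounds imposed there therefore make them independent of $x$, and the FBSDE decouples. Our growth conditions admit nontrivial costs of this class. They are covered with $S=\emptyset$ when the volatility is affine.
\end{remark}

\begin{remark}[Limits of the results]
Section \ref{s:ex} shows that the lattice statements cannot be extended to flows or to nonsmooth coupled data. It also shows that existence can fail for $\gamma>1$, or if one only assumes a monotone drift and submodular costs. We do not know whether $\mathcal S$ is always a lattice outside cases (a) and (b).
\end{remark}

\section{Proof of Proposition \ref{p:br}}\label{s:br}

In this section the set-up is arbitrary.

\subsection{The cost as a function of the trajectory}
Let $L(t,x,\nu,v):=\min\{h(t,x,\nu,a):a\in A,\ b(t,x,\nu,a)=v\}$, with $\min\emptyset=+\infty$. By Assumption \ref{a:reg}, $L$ is convex and lower semicontinuous in $v$. So it is the Legendre transform of $\cH$, and
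\[
L(t,x,\nu,v)=\sum_{i\in S}L^i(t,x^i,v^i)+\Lambda(t,x,\nu,v^C+Kx^C),
\]
where $L^i$ and $\Lambda$ are the Legendre transforms of $H^i$ and $H$. Each of these functions is Borel and satisfies a bound of the form
\begin{equation}\label{eq:coer}
L(t,x,\nu,v)\ge c^{-1}|v|^2-c(1+|x|^2+|\nu|_2^2).
\end{equation}

A \emph{trajectory} is a solution of $dX=v^Xdt+\Sigma(X)d\sW$, $X_0=\xi$, with a square integrable progressive drift $v^X$. We define $S$-trajectories in the same way, using only the coordinates in $S$. Set
\[
I(X,\mu):=\E\Big[\int_0^TL(t,X_t,\mu_t,v^X_t)dt+g(X_T,\mu_T)\Big]
\]
for trajectories, and $I(X,\mu):=+\infty$ for all other $X\in\HH$.

By Filippov's measurable selection theorem, if $(\tilde X,v)$ is progressive and $L(\tilde X,\mu,v)<\infty$ a.e., there is a progressive $\alpha$ with $b(\tilde X,\mu,\alpha)=v$ and $h(\tilde X,\mu,\alpha)=L(\tilde X,\mu,v)$. Thus $I(X,\mu)$ is the least cost of a control generating $X$, and $O(\mu)$ is the set of minimizers of $I(\cdot,\mu)$. Assumption \ref{a:growth}(1) and Gronwall's lemma give
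\begin{equation}\label{eq:Icoer}
I(X,\mu)\ge c^{-1}\|X\|^2-c(1+\|\mu\|^2).
\end{equation}

\begin{lemma}\label{l:lsc}
Let $X^n\to X$ in $\HH$ with $\sup_nI(X^n,\mu^n)<\infty$. Suppose that either $\mu^n=\mu$, or $\mathbf d(\mu^n,\mu)\to0$ and $b,h,g$ are jointly continuous in $(x,\nu,a)$. Then $I(X,\mu)\le\liminf_nI(X^n,\mu^n)$ and $\E\sup_t|X^n_t-X_t|^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coer}, the drifts $v^n$ are bounded in $L^2(\P\otimes dt)$. Taking weak limits in the equation shows that $X$ is a trajectory and that $v^n\to v^X$ weakly. For bounded progressive $p$,
\[
I(X^n,\mu^n)\ge\E\Big[\int_0^T\big(p\cdot v^n-\cH(X^n,\mu^n,p)\big)dt+g(X^n_T,\mu^n_T)\Big].
\]
By Vitali's theorem, the right-hand side converges to the same expression for $(X,\mu)$. Let $p$ maximize the limiting integrand among the first $j$ points of $\mathbb Q^d$, and let $j\to\infty$. Monotone convergence gives the first claim.

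The martingale parts converge in the supremum norm by Doob's inequality. Hence $a^n_t:=\int_0^t(v^n-v^X)ds$ tends to $0$ in $\HH$. The second claim follows from $|a^n_t|^2=2\int_0^ta^n\cdot(v^n-v^X)ds$.
\end{proof}

\subsection{Uncrossing two trajectories}
For $i\in S$, the quadratic variation of $X^i-X'^i$ has density at most $K^2|X^i-X'^i|^2$, so its local time at zero vanishes. As in \cite[Lemma 3.1]{D}, Tanaka's formula shows that the minimum and the maximum of two $S$-trajectories are $S$-trajectories. In each coordinate they exchange positions and drifts together. Therefore
\begin{equation}\label{eq:swap}
\text{the sum of the two values of $L^i$ is unchanged.}
\end{equation}

For $i\in C$, let $q^i(t)$ be the slope of $\Sigma^i$, and let $d\mathsf E^i=\mathsf E^i(-Kdt+q^i\cdot d\sW)$, $\mathsf E^i_0=1$. For square integrable $\R^C$-valued $w$, define
\[
(\cD w)^i_t:=\mathsf E^i_t\int_0^t\frac{w^i_s}{\mathsf E^i_s}ds,\qquad\text{so that}\qquad d(\cD w)^i=(w^i-K(\cD w)^i)dt+(\cD w)^iq^i\cdot d\sW.
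\]
The operator $\cD$ is linear, bounded into $\HH$, and order preserving. For a trajectory $X$, put $u^X:=(v^X)^C+KX^C$. Then $X^C=X^0+\cD u^X$, where $X^0$ does not depend on $X$.

Given trajectories $X,X'$, write $u=u^X$, $u'=u^{X'}$, and define the trajectories
\begin{equation}\label{eq:vee}
X^\wedge:=\big((X\wedge X')^S,\,X^0+\cD(u\wedge u')\big),\qquad X^\vee:=\big((X\vee X')^S,\,X^0+\cD(u\vee u')\big).
\end{equation}
For every $e\in\R^C_+$, the quadruple $(X^\wedge_t-e,X_t,X'_t,X^\vee_t+e)$ is a cell.

For functionals $I,I':\HH\to(-\infty,\infty]$, write $I\preceq I'$ if the following holds. Whenever $I(X),I'(X')<\infty$ and $\eps>0$, there are $X^-,X^+$ with
\[
I(X^-)+I'(X^+)\le I(X)+I'(X')+\eps,\qquad\|(X^--X\wedge X')_+\|+\|(X\vee X'-X^+)_+\|\le\eps .
\]

\begin{lemma}\label{l:uncross}
If $\mu\le\mu'$, then $I(\cdot,\mu)\preceq I(\cdot,\mu')$.
\end{lemma}

\begin{proof}
\step{1} Fix $t$, a cell $(x^-,x,x',x^+)$, measures $\nu\le\nu'$, and $u,u'\in\R^C$. We claim that some $w\in\R^C_+$ satisfies
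\begin{equation}\label{eq:point}
\Lambda(x^-,\nu,u\wedge u'-w)+\Lambda(x^+,\nu',u\vee u'+w)\le\Lambda(x,\nu,u)+\Lambda(x',\nu',u').
\end{equation}
Consider
\[
\Theta(y,y_1,y_2):=\min\{\Lambda(x^-,\nu,u^-)+\Lambda(x^+,\nu',u^+):u^-+u^+=y,\ u^+\ge y_1\vee y_2\}.
\]
By \eqref{eq:coer}, $\Theta$ is proper, convex and lower semicontinuous, and the minimum is attained when finite. Its conjugate at $(p,r,s)$ is $H(x^-,\nu,p)+H(x^+,\nu',p+r+s)$ if $r,s\ge0$, and $+\infty$ otherwise. The points $(x^-,p)$, $(x,p+r)$, $(x',p+s)$, $(x^+,p+r+s)$ form a cell. By biconjugation and \eqref{eq:cell},
\[
\Theta(u+u',u,u')\le\sup_{p,\ r,s\ge0}\big\{(p+r)\cdot u-H(x,\nu,p+r)+(p+s)\cdot u'-H(x',\nu',p+s)\big\}.
\]
This is at most the right-hand side of \eqref{eq:point}, which proves the claim.

\step{2} Let $I(X,\mu)$ and $I(X',\mu')$ be finite. The relation \eqref{eq:point} is Borel and has closed sections in $w$. So $w$ can be chosen as a Borel function of the other variables \cite[Theorem 18.18]{K}. Evaluating it on the cell $(X^\wedge_t-e,X_t,X'_t,X^\vee_t+e)$, with $\mu_t,\mu'_t,u_t,u'_t$, gives a progressive field $\mathsf w_t(e)\ge0$. By \eqref{eq:coer}, $|\mathsf w_t(e)|\le\chi_t+c|e|$ for some square integrable $\chi$.

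This field need not be continuous in $e$, so we introduce a delay. Define $\cD_n$ like $\cD$, with the upper limit of integration replaced by $(t-1/n)_+$. The equation $w^n_t=\mathsf w_t((\cD_nw^n)_t)$ can be solved successively on intervals of length $1/n$. Let $\bar w$ solve $\bar w^i=\chi+c|\cD\bar w|$, $i\in C$. This is a Lipschitz SDE for $\cD\bar w$, so $\bar w$ is square integrable. Induction over the intervals gives $0\le w^n\le\bar w$. By dominated convergence,
\begin{equation}\label{eq:delay}
0\le(\cD-\cD_n)w^n\le(\cD-\cD_n)\bar w\longrightarrow0\quad\text{in }\HH .
\end{equation}

\step{3} Define the processes $\tilde X^{n,+}:=X^\vee+\cD_nw^n$ and $\tilde X^{n,-}:=X^\wedge-\cD_nw^n$, and the trajectories $Y^{n,+}:=X^\vee+\cD w^n$ and $Y^{n,-}:=X^\wedge-\cD w^n$. Put $\mu^-=\mu$, $\mu^+=\mu'$ and
\[
\tilde v^{n,\pm}:=v^{Y^{n,\pm}}+K(Y^{n,\pm}-\tilde X^{n,\pm}).
\]
By \eqref{eq:swap}, \eqref{eq:point} and the assumption on $g$,
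\begin{equation}\label{eq:frozen}
\begin{aligned}
\sum_\pm L(\tilde X^{n,\pm},\mu^\pm,\tilde v^{n,\pm})&\le L(X,\mu,v^X)+L(X',\mu',v^{X'}),\\
\sum_\pm g(\tilde X^{n,\pm}_T,\mu^\pm_T)&\le g(X_T,\mu_T)+g(X'_T,\mu'_T).
\end{aligned}
\end{equation}
Select controls $\alpha^{n,\pm}$ that realize the drifts $\tilde v^{n,\pm}$ and these values of $L$ at the points $\tilde X^{n,\pm}$. The processes $\tilde X^{n,\pm}$ are dominated by a fixed element of $\HH$. By \eqref{eq:frozen} and the lower bound on $h$, the $\alpha^{n,\pm}$ are dominated by a fixed square integrable process.

Let $X^{n,\pm}$ be the state process of $\alpha^{n,\pm}$ against $\mu^\pm$. The trajectory $Y^{n,\pm}$ solves the same equation, up to a drift error of at most $2K|Y^{n,\pm}-\tilde X^{n,\pm}|$. Gronwall's lemma and \eqref{eq:delay} give $\|X^{n,\pm}-\tilde X^{n,\pm}\|\to0$. By continuity of $h,g$ and uniform integrability, \eqref{eq:frozen} yields
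\[
\limsup_n\sum_\pm J(\alpha^{n,\pm},\mu^\pm)\le I(X,\mu)+I(X',\mu').
\]
Since $\tilde X^{n,-}\le X\wedge X'$ and $\tilde X^{n,+}\ge X\vee X'$, the pair $X^{n,\pm}$ has the required properties for large $n$.
\end{proof}

\subsection{Existence of minimizers without compactness}
Set $\ell(X):=\sum_i\E\int X^i_t|X^i_t|d\pi$. This functional is Lipschitz on bounded subsets of $\HH$, and
\begin{equation}\label{eq:ell}
\ell(Y)-\ell(X)\ge\tfrac12\|Y-X\|^2\qquad\text{if }X\le Y.
\end{equation}
Call a functional $I$ on $\HH$ \emph{admissible} if it is proper, lower semicontinuous and bounded below, has bounded sublevel sets, and satisfies $I\preceq I$. Let $\ell^*(I)$ be the supremum of $\limsup_n\ell(X^n)$ over its minimizing sequences.

\begin{lemma}\label{l:min}
An admissible $I$ has a least and a greatest minimizer, and $\ell$ equals $\ell^*(I)$ at the greatest one. If $I,I'$ are admissible and $I\preceq I'$, then the least (greatest) minimizer of $I$ is below that of $I'$.
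\end{lemma}

\begin{proof}
Call a minimizing sequence of $I$ \emph{extremal} if $\ell$ converges to $\ell^*(I)$ along it. Such sequences exist by a diagonal argument. Let $I\preceq I'$, let $(X^n)$ be minimizing for $I$, and let $(X'^n)$ be extremal for $I'$. Uncross $X^n$ and $X'^n$ with $\eps=1/n$. Since $I(X^{n,-})\ge\inf I$, the sequence $(X^{n,+})$ is minimizing for $I'$. Hence
\[
\limsup_n\ell(X^n\vee X'^n)\le\limsup_n\ell(X^{n,+})\le\ell^*(I')=\lim_n\ell(X'^n).
\]
By \eqref{eq:ell},
\begin{equation}\label{eq:key}
\|(X^n-X'^n)_+\|\to0 .
\end{equation}
Take $I'=I$ and apply \eqref{eq:key} to any two subsequences of an extremal sequence. This shows that the sequence is Cauchy. Its limit is a minimizer at which $\ell=\ell^*(I)$. Applied to constant sequences, \eqref{eq:key} shows that this minimizer is the greatest, and also gives the comparison. Least minimizers are treated symmetrically.
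\end{proof}

By \eqref{eq:Icoer} and Lemmas \ref{l:lsc} and \ref{l:uncross}, the functionals $I(\cdot,\mu)$ are admissible and ordered in $\mu$. Proposition \ref{p:br} follows.

\section{Proof of Theorems \ref{t:mfg}, \ref{t:fbsde} and \ref{t:learn}}\label{s:proofs}

We repeatedly use the following fact. An upward directed subset of $\HH$ that is bounded in norm, or bounded above, has a supremum, which is the norm limit of an increasing sequence of its elements. In particular, order intervals are complete lattices.

\subsection{Proof of Theorem \ref{t:mfg}(1): the fixed point argument}

\begin{lemma}\label{l:tarski}
Let $R:\HH\to\HH$ be increasing, with $\|R(M)\|\le c+\gamma\|M\|$ and $\gamma<1$. For every $N$ there is $N^*\ge N$ with $R(N^*)\le N^*$. Moreover, $R$ has a fixed point which dominates every $M$ with $M\le R(M)$. The symmetric statements also hold.
\end{lemma}

\begin{proof}
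We may assume $N\ge0$. The set $\mathcal U:=\{M\ge0:M\le R(M)\vee N\}$ contains $N$ and is stable under $\vee$. Its elements have norm at most $(c+\|N\|)/(1-\gamma)$. So $N^*:=\sup\mathcal U$ exists and belongs to $\mathcal U$. Then $R(N^*)\vee N\in\mathcal U$, whence $R(N^*)\le N^*$.

By symmetry, the set $\{M:M\le R(M)\}$ is nonempty. It is bounded above by $N^*$, because $M_+\in\mathcal U$ for each of its elements. Its supremum is a fixed point by Tarski's argument \cite{T}.
\end{proof}

In any set-up, the lemma applies to $\ol R:=\ol\Gamma\circ\cL$. The resulting fixed point $\ol X$ is an equilibrium, and
\begin{equation}\label{eq:subsol}
M\le\ol R(M)\quad\Longrightarrow\quad M\le\ol X .
\end{equation}
Every equilibrium satisfies $X\le\ol R(X)$, so $\ol X$ is the greatest. The least equilibrium is obtained from $\ul\Gamma\circ\cL$.

\subsection{Proof of Theorem \ref{t:mfg}(2): weak equilibria}
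Recall that $\F$ is \emph{immersed} in $\F'\supset\F$ if $\E[U|\mathcal F_T]$ is $\mathcal F_t$-measurable for every $t$ and every bounded $\mathcal F'_t$-measurable $U$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{l:imm}
Let two set-ups share $(\xi,\sW)$, with $\F$ immersed in $\F'$. For an $\F$-progressive flow $\mu$, the minimal cost and the greatest best reply are the same in both.
\end{lemma}

\step{1} Take a weak equilibrium $(\mu,X)$ and put $\zeta:=(\xi,W,B)$. On a new space, construct $\zeta$ and copies $\eta^k=(\mu^k,X^k)$, $k\ge1$, that are conditionally independent given $\zeta$, with $(\zeta,\eta^k)$ distributed as $(\zeta,\mu,X)$. Let $\F^0$, $\F^k$ and $\F'$ be generated by $\zeta$, by $(\zeta,\eta^k)$ and by $(\zeta,\eta^1,\eta^2,\dots)$, respectively. Then $X^k$ is optimal for $\mu^k$ in $\F^k$.

Since $\sW$ is an $\F^k$-Brownian motion, $\F^0$ is immersed in $\F^k$. For finitely many bounded $\mathcal F^j_t$-measurable $U_j$, the variable
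\[
\E\Big[\prod_jU_j\,\Big|\,\zeta,\eta^k\Big]=U_k\prod_{j\ne k}\E[U_j|\zeta]
\]
is $\mathcal F^k_t$-measurable. Hence $\F^k$ is immersed in $\F'$, and $\sW$ is an $\F'$-Brownian motion. By Lemma \ref{l:imm}, $X^k$ is optimal for $\mu^k$ in $\F'$.

Let $\G'$ be generated by $(B,\mu^1,\mu^2,\dots)$, and use primes for the set-up $(\F',\G')$. The conditional law of $\mu^j$ given $\zeta$ depends only on $B$. So $(\mu^j)_{j\ne k}$ is conditionally independent of $(\zeta,\eta^k)$ given $B$. It follows that $\cL'(X^k)=\mu^k$. Similarly, $\cL'(M)=\cL(M)$ for every $\F^0$-progressive $M\in\HH$. In particular, every $X^k$ is an equilibrium of the primed set-up.

\step{2} By Claim 1 in the primed set-up, $M:=\sup_kX^k$ is square integrable. Given $\zeta$, the variables $X^k_t$ are i.i.d., so almost surely
\[
M^i_t=\sup\{r\in\mathbb Q:\P[X^{1,i}_t>r\,|\,\zeta]>0\}.
\]
This is $\mathcal F^0_t$-measurable. Thus $M$ has an $\F^0$-progressive version. By Proposition \ref{p:br} and Lemma \ref{l:imm},
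\[
X^k\le\ol\Gamma'(\cL'(X^k))\le\ol\Gamma'(\cL(M))=\ol\Gamma(\cL(M))\qquad\text{for all }k.
\]
So $M\le\ol R(M)$ in the strong set-up, and \eqref{eq:subsol} gives $X^1\le M\le\ol X$. The lower bound is symmetric.

\subsection{Proof of Theorems \ref{t:mfg}(3) and \ref{t:fbsde}: the lattice structure}
We work in the strong set-up, under Assumption \ref{a:smooth} unless stated otherwise.

\subsubsection{The FBSDE in operator form}
Adopt the convention $H(T,x,\nu,p):=-g(x,\nu)$, and write $\langle Q,w\rangle:=\E\int_0^TQ\cdot w\,dt$. For an $\R^C$-valued $\vartheta\in\HH$, let $Q=\cD^*\vartheta$ solve
\[
dQ^i=-(\vartheta^i-KQ^i+q^i\cdot Z^i)dt+Z^i\cdot d\sW,\qquad Q_T=\vartheta_T .
\]
It\^o's formula gives $\E\int\vartheta\cdot\cD w\,d\pi=\langle\cD^*\vartheta,w\rangle$. So $\cD^*$ is order preserving. The coordinates in $C$ of \eqref{eq:fbsde} read
\begin{equation}\label{eq:op}
u^X=D_pH(X,\mu,P^C),\qquad P^C=\cD^*\big[D_{x^C}H(X,\mu,P^C)\big].
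\end{equation}
For $M\in\HH$, let $\sB(M,\mu)$ be the solution $Q$ of $Q=\cD^*[D_{x^C}H(M,\mu,Q)]$. For an $S$-trajectory $Y$, let $\sF(Y,\mu,Q)$ be the trajectory $X$ with $X^S=Y$ and $u^X=D_pH(X,\mu,Q)$. These are Lipschitz equations, solved by Picard iteration. Since $D_pH$ and $D_{x^C}H$ are nondecreasing in $(x,\nu,p)$, the maps $\sB$ and $\sF$ are increasing in all their arguments.

For $\rho=(M^C,\mu,Q)$, an $S$-trajectory $Y$ and a trajectory $X$, put
\begin{align*}
I_\rho(Y)&:=\sum_{i\in S}\E\int_0^TL^i(Y^i,v^{Y,i})dt-\E\int H\big((Y,M^C),\mu,Q\big)d\pi,\\
\cK(X,\mu,Q)&:=I_{(X^C,\mu,Q)}(X^S)+\langle Q,u^X\rangle .
\end{align*}
Set $I_\rho:=+\infty$ outside the $S$-trajectories. The proof of Lemma \ref{l:lsc} shows that $I_\rho$ is lower semicontinuous. By \eqref{eq:cell} and \eqref{eq:swap},
\begin{equation}\label{eq:Irho}
I_\rho(Y\wedge Y')+I_{\rho'}(Y\vee Y')\le I_\rho(Y)+I_{\rho'}(Y')\qquad\text{if }\rho\le\rho'.
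\end{equation}
By Fenchel's inequality,
\begin{equation}\label{eq:K}
\cK(X,\mu,Q)\le I(X,\mu),\qquad\text{with equality if }u^X=D_pH(X,\mu,Q).
\end{equation}
Call $X$ \emph{stationary} for a functional $I$ if $I(X)<\infty$ and $I(Y)\ge I(X)-o(\|Y-X\|)$ as $Y\to X$.

\begin{lemma}\label{l:char}
One has $O(\mu)\subset\Phi(\mu)$. Moreover, let $X$ be a trajectory, $Q=\sB(X,\mu)$ and $\rho=(X^C,\mu,Q)$. Then $X\in\Phi(\mu)$ if and only if $X=\sF(X^S,\mu,Q)$ and $X^S$ is stationary for $I_\rho$.
\end{lemma}

\begin{proof}
Let $X$ be stationary for $I(\cdot,\mu)$, and let $\alpha$ generate $X$ with $J(\alpha,\mu)=I(X,\mu)$. For any control $\beta$, the state of $\alpha+\eps(\beta-\alpha)$ is within $c\eps$ of $X$. So the derivative of $J$ at $\alpha$ in the direction $\beta-\alpha$ is nonnegative. By the formula underlying the maximum principle \cite[Vol.\ II, Theorem 1.59]{CD}, this derivative equals $\langle D_ah-b_2^\top P,\beta-\alpha\rangle$, where $P$ is the adjoint process along $(X,\alpha)$. By convexity in $a$, $\alpha$ is the maximizer in $\cH(X,\mu,P)$. Thus $X\in\Phi(\mu)$. This applies in particular to $X\in O(\mu)$.

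We next use that an integral functional on $\HH$ is Fr\'echet differentiable if its integrand is $C^1$ with gradient bounded by $\chi+c|x|$, where $\chi$ is square integrable.

Suppose that $X=\sF(X^S,\mu,Q)$ and that $X^S$ is stationary for $I_\rho$. For a trajectory $Y$, \eqref{eq:K} gives
\[
I(Y,\mu)\ge I_\rho(Y^S)+\langle Q,u^Y\rangle-\E\int\big[H(Y,\mu,Q)-H((Y^S,X^C),\mu,Q)\big]d\pi .
\]
Since $Y^C-X^C=\cD(u^Y-u^X)$ and $Q=\sB(X,\mu)$, the last expectation is $\langle Q,u^Y-u^X\rangle+o(\|Y-X\|)$. Hence $I(Y,\mu)\ge I(X,\mu)-o(\|Y-X\|)$, and $X\in\Phi(\mu)$ by the first paragraph.

Conversely, let $(X,P,Z)$ solve \eqref{eq:fbsde}. By \eqref{eq:op}, $P^C=Q$ and $X=\sF(X^S,\mu,Q)$. For an $S$-trajectory $Y$ and $i\in S$, Fenchel's inequality gives
\[
L^i(Y^i,v^{Y,i})-L^i(X^i,v^{X,i})\ge P^i(v^{Y,i}-v^{X,i})-H^i(Y^i,P^i)+H^i(X^i,P^i).
\]
Inserting It\^o's formula for $P^i(Y^i-X^i)$, we obtain
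\[
I_\rho(Y)-I_\rho(X^S)\ge-\big[\mathcal N(Y)-\mathcal N(X^S)-D\mathcal N(X^S)(Y-X^S)\big]=-o(\|Y-X^S\|),
\]
where
\[
\mathcal N(Y):=\E\int H((Y,X^C),\mu,Q)d\pi+\sum_{i\in S}\E\int_0^T\big[H^i(Y^i,P^i)+Z^i\cdot\Sigma^i(Y^i)\big]dt.\qedhere
\]
\end{proof}

\subsubsection{Interpolation}
Say that $\Psi\in\{O,\Phi\}$ \emph{interpolates} if the following holds. Given finite nonempty families $X^k\in\Psi(\mu^k)$ and $Y^l\in\Psi(\nu^l)$ with $\mu^k\le\mu\le\nu^l$ and $X^k\le Y^l$, there is $X\in\Psi(\mu)$ with $X^k\le X\le Y^l$ for all $k,l$.

\begin{lemma}\label{l:intPhi}
$\Phi$ interpolates. In cases (a) and (b), the family $(Y^l)$ may be empty, and then $X$ can be chosen with a bound on $\|X\|$ that does not depend on $\mu$.
\end{lemma}

\begin{proof}
For $M$ with $X^k\le M\le Y^l$ for all $k,l$, let $\rho(M):=(M^C,\mu,\sB(M,\mu))$. Restrict $I_{\rho(M)}$ to those $Y$ with $(X^k)^S\le Y\le(Y^l)^S$ for all $k,l$. The restriction is finite at $\max_k(X^k)^S$, and it is admissible by \eqref{eq:Irho}. By Lemma \ref{l:min}, it has a greatest minimizer $Y(M)$, which is increasing in $M$. The map
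\[
\mathcal T(M):=\sF\big(Y(M),\mu,\sB(M,\mu)\big)
\]
is increasing. By Lemma \ref{l:char}, it preserves the bounds $X^k\le M\le Y^l$. So it has a fixed point $X$. Put $\rho=\rho(X)$. By Lemma \ref{l:char}, it remains to show that $X^S$ is stationary for the unrestricted $I_\rho$.

Let $\rho^k\le\rho$ be the parameter associated with $(X^k,\mu^k)$. For an $S$-trajectory $Y$,
\[
|Y\wedge(X^k)^S-(X^k)^S|\le|Y-X^S|\qquad\text{and}\qquad|Y\vee(X^k)^S-X^S|\le|Y-X^S|.
\]
By \eqref{eq:Irho} and the stationarity of $(X^k)^S$,
\[
I_\rho(Y\vee(X^k)^S)\le I_\rho(Y)+I_{\rho^k}((X^k)^S)-I_{\rho^k}(Y\wedge(X^k)^S)\le I_\rho(Y)+o(\|Y-X^S\|).
\]
Perform this truncation for each $k$, and then the symmetric one for each $l$. The result satisfies all the constraints, so its cost is at least $I_\rho(X^S)$. Hence $I_\rho(Y)\ge I_\rho(X^S)-o(\|Y-X^S\|)$.

Now suppose that there are no $Y^l$. In case (a), finiteness of $L^i(x^i,v^i)$ forces $|v^i|\le K(1+|x^i|)$, and $|D_p\cH|\le K(1+|x|)$. In case (b), $I_{\rho(M)}=I(\cdot,\mu)\ge c^{-1}\|\cdot\|^2-c$, and $I(\max_kX^k,\mu)$ is bounded uniformly in $\mu$. In both cases the restricted functional is admissible, and $\|\mathcal T(M)\|$ is bounded uniformly in $(M,\mu)$. Lemma \ref{l:tarski}, applied to $M\mapsto\mathcal T(M\vee\max_kX^k)$, provides the fixed point. The rest of the proof is unchanged.
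\end{proof}

\begin{lemma}\label{l:intO}
$O$ interpolates. If $C=\emptyset$, Assumption \ref{a:smooth} is not needed.
\end{lemma}

\begin{proof}
Let $X\in O(\mu)$ and $X'\in O(\mu')$, with $\mu\le\mu'$. We construct $X\sqcap X'\in O(\mu)$ below both processes, and $X\sqcup X'\in O(\mu')$ above both, such that
\begin{equation}\label{eq:minimal}
V\in O(\nu),\quad\nu\le\mu,\quad V\le X\wedge X'\qquad\Longrightarrow\qquad V\le X\sqcap X'.
\end{equation}
This proves the lemma. Indeed, start from any element of $O(\mu)$, and apply $\sqcup$ with each $X^k$ and then $\sqcap$ with each $Y^l$.

If $C=\emptyset$, we may take $\sqcap=\wedge$ and $\sqcup=\vee$, by \eqref{eq:cell} and \eqref{eq:swap}. Otherwise, let $Q^-$ and $Q^+$ be the minimum and the maximum of $\sB(X,\mu)$ and $\sB(X',\mu')$. Set
\[
X\sqcap X':=X^-:=\sF((X\wedge X')^S,\mu,Q^-),\qquad X\sqcup X':=X^+:=\sF((X\vee X')^S,\mu',Q^+).
\]
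The order properties and \eqref{eq:minimal} follow from Lemma \ref{l:char} and the monotonicity of $\sF$ and $\sB$. We must prove that $X^-$ and $X^+$ are optimal.

In the notation \eqref{eq:vee}, $w:=u^{X^+}-u\vee u'$ is nonnegative and $X^+=X^\vee+\cD w$. Put $\vartheta:=D_{x^C}H(X^\vee,\mu',Q^+)$. Since $D_{x^C}H$ is nondecreasing, we have $\cD^*\vartheta\ge Q^+$ and
\[
H(X^+,\mu',Q^+)-H(X^\vee,\mu',Q^+)\ge\vartheta\cdot\cD w.
\]
Therefore, by \eqref{eq:K},
\[
I(X^+,\mu')=\cK(X^+,\mu',Q^+)\le\cK(X^\vee,\mu',Q^+)+\langle Q^+-\cD^*\vartheta,w\rangle\le\cK(X^\vee,\mu',Q^+).
\]
Symmetrically, $I(X^-,\mu)\le\cK(X^\wedge,\mu,Q^-)$.

Define $(Q^i,Q'^i)$ to be $(Q^{+,i},Q^{-,i})$ where $u^i\ge u'^i$, and $(Q^{-,i},Q^{+,i})$ elsewhere. Then $(X^\wedge,Q^-)$, $(X,Q)$, $(X',Q')$, $(X^\vee,Q^+)$ form a cell, and
\[
Q^-\cdot(u\wedge u')+Q^+\cdot(u\vee u')=Q\cdot u+Q'\cdot u'.
\]
By \eqref{eq:cell}, \eqref{eq:swap} and \eqref{eq:K},
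\[
I(X^-,\mu)+I(X^+,\mu')\le\cK(X,\mu,Q)+\cK(X',\mu',Q')\le I(X,\mu)+I(X',\mu').
\]
Hence both $X^-$ and $X^+$ are optimal.
\end{proof}

\subsubsection{Conclusion}
Let $\Psi$ be $O$ or $\Phi$, and let $\mathcal E_\Psi$ be $\mathcal E$ or $\mathcal S$ accordingly. The sets $\Psi(\mu)$ are closed. For $\Phi$ this follows from the stability of Lipschitz BSDEs \cite[Theorem 4.2.3]{Z}.

\step{1} Let $F\subset\mathcal E_\Psi$ be nonempty, with an upper bound $Y\in\mathcal E_\Psi$. Take $M$ with $\sup F\le M\le Y$, and put $\mu=\cL(M)$. Let $F_0\subset F$ be finite and nonempty. By interpolation, the closed set $\{X\in\Psi(\mu):X\ge F_0\}$ is nonempty and downward directed. So it has a least element. By interpolation again, this element is below every $Y'\ge F_0$ that belongs to $\Psi(\nu)$ for some $\nu\ge\mu$.

These least elements increase with $F_0$ and are below $Y$. Their supremum $\mathcal T(M)$ belongs to $\Psi(\mu)$, dominates $F$, and is below every $Y'\ge F$ as above. Thus $\mathcal T$ is an increasing self-map of the interval $[\sup F,Y]$. Its least fixed point $X^*$ belongs to $\mathcal E_\Psi$. If $Y'\in\mathcal E_\Psi$ is another upper bound of $F$, then $\mathcal T(Y\wedge Y')\le Y\wedge Y'$, so $X^*\le Y'$. Hence $X^*$ is the least upper bound of $F$.

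Lower bounds are symmetric. This proves Theorem \ref{t:fbsde}(1). Since $\mathcal E$ has a least and a greatest element, it also proves Theorem \ref{t:mfg}(3).

\step{2} Assume (a) or (b), and let $F\subset\mathcal S$ be finite and nonempty. By the last part of Lemma \ref{l:intPhi}, the map $\mathcal T$ of Step 1 is defined for all $M\ge\sup F$ and is bounded in norm. By Lemma \ref{l:tarski}, it has a fixed point, which is an upper bound of $F$ in $\mathcal S$. By symmetry and Step 1, $\mathcal S$ is a lattice.

In case (a), all the sets $\Phi(\mu)$ lie in one ball. So $\sup\mathcal S$ exists in $\HH$, and the same argument applies to $F=\mathcal S$. Thus $\mathcal S$ has a greatest element, and likewise a least one, so it is complete. Example \ref{e:unb} proves the last assertion of Theorem \ref{t:fbsde}.

\subsection{Proof of Theorem \ref{t:learn}}
By Lemma \ref{l:tarski}, choose $N\ge M\vee\ol X$ with $\ol R(N)\le N$. Let $(Y^n,\nu^n)$ be the sequence \eqref{eq:learn} started from $N$, with $Y^{n+1}=\ol\Gamma(\nu^n)$. By induction, $X^n\le Y^n$ and $\ol X\le Y^n$.

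The inequality $\cL(Y^{n+1})\le\nu^n$ holds for $n=0$. Whenever it holds, $\cL(Y^{n+1})\le\nu^{n+1}\le\nu^n$. Then $Y^{n+2}\le Y^{n+1}$, and the inequality holds for $n+1$. So $Y^n$ decreases to some $Y\ge\ol X$, and the convergence holds in $\HH$. By convexity of $\mathcal W_2^2$,
\begin{equation}\label{eq:avg}
\mathbf d(\nu^{n+1},\cL(Y))^2\le(1-\theta_n)\,\mathbf d(\nu^n,\cL(Y))^2+\theta_n\|Y^{n+1}-Y\|^2.
\end{equation}
Since $\sum\theta_n=\infty$, it follows that $\nu^n\to\cL(Y)$. For every control $\alpha$, Lemma \ref{l:lsc} and the continuity of $J(\alpha,\cdot)$ give
\[
I(Y,\cL(Y))\le\liminf_nI(Y^{n+1},\nu^n)\le\lim_nJ(\alpha,\nu^n)=J(\alpha,\cL(Y)).
\]
So $Y\in\mathcal E$, and therefore $Y=\ol X$. By Lemma \ref{l:lsc} and monotonicity, $\sup_t|Y^n_t-\ol X_t|\to0$ in $L^2$ and a.s. Together with the symmetric construction, this proves Claim 1.

Under the first hypothesis of Claim 2, induction gives $\ol X\le X^n\le Y^n$. Under the second, $X^n$ lies between two sequences that converge to $\ol X$. In both cases the convergence of $X^n$ follows, and that of $\mu^n$ follows as in \eqref{eq:avg}.

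For Claim 3, consider the terminal values and the drivers in \eqref{eq:fbsde} associated with $(X^{n+1},\mu^n)$, the drivers being evaluated at $(\ol P,\ol Z)$. They converge in $L^2$ by continuity, linear growth and Vitali's theorem. The stability estimate \cite[Theorem 4.2.3]{Z} concludes the proof.

\section{Examples}\label{s:ex}

\subsection{Checking the assumptions}\label{ss:check}
Let $r:=1+|\nu|_2^\theta$, with $\theta\in[0,1)$, and suppose that $|b|\le K(r+|x|+|a|)$. Assumption \ref{a:growth} holds if $A$ is compact, or if
\[
-Kr(r+|x|)\le g\le K(r^2+|x|^2),\qquad\kappa|a|^2-Kr(r+|x|)\le h\le K(r^2+|x|^2+|a|^2).
\]
Indeed, coercivity follows from Young's inequality. Comparison with a constant control then gives $\|X\|\le c(1+\|\mu\|^\theta)$ on $O(\mu)$.

The separable class of \cite{D} has $b^i=b^i(t,x^i,a^i)$ and $h=f(t,x,\nu)+\sum_il^i(t,x^i,a^i)$. It satisfies Assumption \ref{a:sub} with $C=\emptyset$ and $H=-f$, up to our normalization.

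In the nonseparable class, the derivative criterion shows that $p\cdot b-h+Kx\cdot p$ satisfies \eqref{eq:cell} in the variables $(x,p,a)$, with the coordinates of $a$ in the role of $S$. Given maximizers $a,a'$ at the two middle points of a cell, use $a\wedge a'$ and $a\vee a'$ at the outer points. This proves \eqref{eq:cell} for $H$, with $S=\emptyset$. Negative diagonal entries in the linear drift, that is, mean reversion, are also allowed.

\begin{example}[Convex costs with a mean field drift]
Let $d=1$, $A=\R$, and let $\Sigma$ be constant. Put $m=\int\varphi\,d\nu$, with $\varphi$ bounded and nondecreasing. For $0<\beta\le\lambda$, take
\[
b=a+\beta m,\qquad h=\tfrac12a^2+\tfrac{\lambda^2}2(x-m)^2,\qquad g=\tfrac\lambda2(x-m)^2 .
\]
This game belongs to neither class of \cite{D}. Add $\lambda xb$ to $h$ and subtract $\lambda x^2/2$ from $g$. By It\^o's formula, $J$ changes by a constant. The new Hamiltonian is
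\[
\tfrac12p^2-\lambda xp+\beta mp+\lambda(\lambda-\beta)xm-\tfrac{\lambda^2}2m^2,
\]
and Assumption \ref{a:sub} holds with $S=\emptyset$ and $K\ge\lambda$.
\end{example}

\subsection{Sharpness}
In the following examples, $\xi=0$, $\Sigma=0$, and $m(\nu)$ denotes the mean of $\nu$.

\begin{example}[No extremal solution of the FBSDE]\label{e:unb}
Let $d=T=1$, $A=\R$, $b=a$ and $h=a^2/2$. Take $g(x)=(1+x^2)(1+\sin\phi)$, where $\phi=2\log(1+x^2)$. Then $g\ge0$ and $g''$ is bounded. So case (b) applies, and all the separable hypotheses of \cite{D} hold except uniqueness. The process $X_t=tx$ solves \eqref{eq:fbsde} whenever $x+g'(x)=0$. This is so whenever $\sin\phi+2\cos\phi=-3/2$. The roots are unbounded in both directions, so $\mathcal S$ has no least and no greatest element.
\end{example}

\begin{example}[Equilibrium flows need not form a lattice]
Let $d=T=2$, $A=[-2,2]^2$, $b=a\mathbf 1_{\{t\ge1\}}$, $h=|a|^2/2$ and $g=w(x^1)+w(x^2)$. Here $w\ge0$ is smooth with compact support, and $x^2/2+w(x)$ is minimal exactly at $\pm1$. The equilibria are the processes $(t-1)_+\zeta$, where $\zeta$ is $\mathcal F_1$-measurable with values in $\{\pm1\}^2$. Taking $\zeta$ to be a function of $W_1$ produces every law on $\{\pm1\}^2$.

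In obvious notation, both $\frac12(\delta_{--}+\delta_{++})$ and $\frac12(\delta_{-+}+\delta_{+-})$ are below both $\frac12(\delta_{-+}+\delta_{++})$ and $\frac12(\delta_{+-}+\delta_{++})$. A law in between would have centered marginals, no mass at $(-1,-1)$, and mass at least $1/2$ at $(1,1)$. This is impossible.
\end{example}

\begin{example}[Theorem \ref{t:mfg}(3) needs an additional hypothesis]
Let $d=4$, $A=[0,1]^3$, $h=g=0$ and $b=\sum_ja^jv_j$, where $v_1=(1,1,0,0)$, $v_2=(0,1,1,0)$ and $v_3=(0,0,1,1)$. Then $\cH=\sum_j(p\cdot v_j)_+$ satisfies Assumption \ref{a:sub} with $S=\emptyset$. Every state process is an equilibrium, and it lies in the hyperplane $x^1+x^3=x^2+x^4$. The only process above $tv_1,tv_2$ and below $t(v_1+v_2),t(v_1+v_3)$ is $t(1,1,1,0)$, which is outside this hyperplane. So $\mathcal E$ is not a lattice.
\end{example}

\begin{example}[The threshold for $\gamma$]
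Let $d=1$, $A=\R$, $b=a$, $h=a^2/2$ and $g=-x(1+m(\nu))/T$. The best reply is $\alpha_t=(1+\E[m(\mu_T)|\mathcal F_t])/T$. Thus $\E X_T=1+\E\,m(\mu_T)$, and there is no equilibrium. All our assumptions hold, except that $\gamma=\sqrt{1+T}$, which is arbitrarily close to $1$ for small $T$.
\end{example}

\begin{example}[A monotone drift and submodular costs do not suffice]
Let $d=1$, $T=2$, $A=[-\frac12,\frac12]$, $h=a^2/2$, $g=x^2/2$ and $b=a+\mathbf 1_{\{t\ge1\}}\phi(m(\nu))$. Here $\phi=1$ on $[0,\infty)$ and $\phi=-1$ elsewhere. Assumptions \ref{a:reg} and \ref{a:growth} hold. With $S=\emptyset$, Assumption \ref{a:sub} fails only because $g$ is not concave. With $C=\emptyset$, it fails only because the drift depends on $\nu$.

Suppose that $X$ is a strong equilibrium. By strict convexity, its control is adapted to $B$, so $m(\mu_t)=X_t$. Moreover, $\alpha_t$ is the projection of $-N_t$ onto $A$, where $N_t:=\E[X_2|\mathcal F_t]$ is a continuous martingale.

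On $[1,2]$ one has $|\dot X|\ge1/2$ a.e., so $X$ spends no time at zero and $|X|$ grows at rate at least $1/2$. The sign $s$ of $X$ is therefore constant on $(1,2]$, and it is $\mathcal F_1$-measurable by right-continuity. Hence $sX_1\ge0$ and $sN_1\ge1/2$. It follows that
\[
0\le\E[X_1N_1]=\int_0^1\E[\alpha_tN_t]dt .
\]
But $\alpha_tN_t<0$ unless $N_t=0$. So $N=0$ on $[0,1]$, which contradicts $sN_1\ge1/2$. There is thus no strong equilibrium.
\end{example}

\appendix
\section{Proof of Lemma \ref{l:imm}}\label{app}

\step{1} For $\eps\ge0$, let $J_\eps(\alpha):=J(\alpha,\mu)-\eps\ell(X^\alpha)$, where $X^\alpha$ is the state process. We show that $J_\eps$ has the same infimum in both set-ups. It is continuous in $\|\alpha\|$, by Assumption \ref{a:reg} and Vitali's theorem. So it suffices to consider $\F'$-controls that equal an $\mathcal F'_{t_j}$-measurable variable on each interval $(t_j,t_{j+1}]$ of a finite grid, with values in a finite set $A_0\subset A$.

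For deterministic $a=(a_0,\dots,a_{n-1})\in A_0^n$, let $V_n(a)$ be the random total cost whose expectation is $J_\eps(a)$. It is $\mathcal F_T$-measurable. By locality of the state equation, a control $\alpha$ as above has $J_\eps(\alpha)=\E V_n(\alpha)$. Define backwards
\[
V_j(a_0,\dots,a_{j-1}):=\min_{a_j\in A_0}\E[V_{j+1}(a_0,\dots,a_j)\,|\,\mathcal F'_{t_j}].
\]
By immersion, these conditional expectations are $\mathcal F_{t_j}$-measurable. The minimizers therefore define an $\F$-control whose cost $\E V_0$ is at most $J_\eps(\alpha)$.

\step{2} Let $\ol X$ and $\ol X'$ be the greatest best replies in $\F$ and $\F'$. The case $\eps=0$ shows that both have the same cost, so $\ol X\le\ol X'$. For small $\eps>0$, Step 1 gives an $\F$-trajectory $X^\eps$ with
\[
I(X^\eps,\mu)-\eps\ell(X^\eps)\le I(\ol X',\mu)-\eps\ell(\ol X')+\eps^2 .
\]
By \eqref{eq:Icoer}, the $X^\eps$ are bounded, so they are minimizing as $\eps\to0$. Optimality of $\ol X'$ gives $\ell(X^\eps)\ge\ell(\ol X')-\eps$. By Lemma \ref{l:min}, $\ell(\ol X)\ge\ell(\ol X')$. Then \eqref{eq:ell} yields $\ol X=\ol X'$. \qed

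\end{document}
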